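# Is the boundary of a rotation domain tame or indecomposable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogers proved that, for a bounded irreducible local Siegel disk, either the inverse Riemann map extends continuously to the boundary or the boundary is an indecomposable continuum. We prove a dichotomy that needs neither boundedness nor irreducibility: either the inverse Riemann map extends continuously to almost every boundary point, or the boundary is indecomposable. It applies to all Siegel disks and Herman rings of rational, entire and meromorphic functions, and to hedgehogs. Under a hypothesis weaker than irreducibility, "almost every" becomes "every", which recovers Rogers' theorem. Examples show that some such hypothesis is necessary, and that the Pommerenke–Rodin number takes every value in $[0,2]$.

## 1. Introduction

Let $f$ be a rational map of degree at least two or a transcendental meromorphic function. A periodic Fatou component on which the return map is conformally conjugate to an irrational rotation is a *Siegel disk* if it is simply connected, and a *Herman ring* if it is an annulus. The dynamics inside such a *rotation domain* is elementary. Its boundary lies in the Julia set and is much harder to describe.

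Douady and Sullivan [D] asked whether every Siegel disk of a rational map is a Jordan domain. This is true for rotation numbers of bounded type (Zhang [Zh]) and for quadratic polynomials of high type (Shishikura and Yang [SY]). A priori bounds are now available for all neutral quadratic polynomials [DL] and for a class of polynomials of higher degree [DLZ]. The general question is open, even for polynomials.

The closest predecessor of this paper is a theorem of Rogers [R1, R2], valid for every rotation number. A *bounded local Siegel disk* is a bounded simply connected domain $G$ with a conformal automorphism that is conjugate to an irrational rotation and extends continuously to $\overline G$. It is *irreducible* if no proper closed subset of $\partial G$ separates the fixed point from $\infty$. A continuum is *decomposable* if it is the union of two proper subcontinua, and *indecomposable* otherwise. Rogers proved that, in the bounded irreducible case, either the inverse Riemann map extends continuously to all of $\partial G$ (the *tame* case) or $\partial G$ is indecomposable. Both cases occur [Mo, H, C].

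Irreducibility is automatic for polynomials, but we know of no proof of it for rational maps. Two later results are related. Jäger and Koropecki [JK] constructed monotone semiconjugacies to irrational rotations on invariant circloids with decomposable boundary; circloids again satisfy a minimality condition. Jové and Fagella [JF] showed that, if $\infty$ is accessible from a Siegel disk of an entire function, then distinct prime end impressions meet only at $\infty$.

We make no assumption of either kind. Let $G\subset\overline{\mathbf C}$ be a simply connected domain whose boundary, taken in the sphere, has more than one point. Let $\varphi\colon\mathbf D\to G$ be a Riemann map, and let $\omega$ be harmonic measure seen from $\varphi(0)$. Let $F$ be a univalent map into $G$, defined on $G$ minus a compact set, and let $E$ be the set of points of $\partial G$ at which $F$ has no limit in $\overline{\mathbf C}$. We call $(G,F)$ a *local rotation domain* if

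- $\varphi^{-1}\circ F\circ\varphi$ extends continuously to $S^1$, where it is an orientation-preserving analytic diffeomorphism with irrational rotation number, and
- $\omega(E)=0$.

The circle diffeomorphism need not be analytically linearizable. Every bounded local Siegel disk is a local rotation domain with $E=\emptyset$.

**Theorem 1.1.** *For every local rotation domain, exactly one of the following holds:*

1. *$\varphi^{-1}$ extends continuously to a dense $G_\delta$ subset of $\partial G$ of full harmonic measure;*
2. *$\partial G$ is an indecomposable continuum.*

*In case (1), every prime end impression has harmonic measure zero. In case (2), every impression equals $\partial G$, and no proper subcontinuum of $\partial G$ contains the landing points of two internal rays.*

To describe the remaining boundary points, let $A(x)\subset S^1$ be the cluster set of $\varphi^{-1}$ at $x\in\partial G$. Equivalently, $A(x)$ is the set of prime ends whose impressions contain $x$.

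**Theorem 1.2.** *Let $(G,F)$ be a local rotation domain, and let $x\in\partial G$ be a point whose forward orbit never meets $E$. Then $A(x)$ is a point, an arc, or the whole circle. It is a point if $\partial G$ is decomposable and*

$$\omega(\partial U)>0\quad\text{for some component } U \text{ of } \overline{\mathbf C}\setminus\overline G. \tag{$*$}$$

*In particular, if $E=\emptyset$ and $(*)$ holds, then $\partial G$ is either tame or indecomposable.*

For a bounded irreducible local Siegel disk, the component $U$ containing $\infty$ has $\partial U=\partial G$. Thus Theorem 1.2 contains Rogers' theorem, which is not used in our proofs.

**Corollary 1.3.** *The dichotomy of Theorem 1.1 holds for every Siegel disk, bounded or not, and for each boundary component of every Herman ring, of every rational, entire or meromorphic function. It also holds for the complement of every hedgehog.*

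Rogers showed that a periodic point on the boundary of a polynomial Siegel disk forces indecomposability. This extends as follows.

**Corollary 1.4.** *Let $(G,F)$ be a local rotation domain satisfying $(*)$. If $\partial G\setminus E$ contains a periodic orbit, or if $G$ is an unbounded Siegel disk of an entire function, then $\partial G$ is indecomposable.*

The exceptional set in Theorem 1.1(1) cannot be removed, even for bounded local Siegel disks.

**Theorem 1.5.** *For each $\delta\in(0,2\pi]$ there is a bounded local Siegel disk $(G,F)$, with $F$ the restriction of a homeomorphism of the sphere, such that $\partial G$ is decomposable and not tame. More precisely, $\partial G$ properly contains a Jordan curve $\Lambda$, and $A(x)$ is a point for $x\in\partial G\setminus\Lambda$. As $x$ runs over $\Lambda$, the set $A(x)$ runs over all arcs of length $\delta$ (it is the whole circle if $\delta=2\pi$).*

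Pommerenke and Rodin [PR] attached to each local Siegel disk a number $d\in[0,2]$ such that two impressions meet exactly when their prime ends are at Euclidean distance at most $d$. In the irreducible case $d$ is $0$ or $2$. For $\delta\le\pi$, Theorem 1.5 gives $d=2\sin(\delta/2)$, so every value occurs. We have not found intermediate values in the literature.

These results do not answer the Douady–Sullivan question, and for Siegel disks of polynomials they give only a new proof of Rogers' theorem. We also do not know whether the exceptional set in Theorem 1.1(1) can be nonempty for a rational map.

## 2. The structure of the boundary of local rotation domains

Fix a local rotation domain $(G,F)$, and write $X=\partial G$ and $w_0=\varphi(0)$. A *disk* will be a closed round disk in the sphere. The proof of Theorem 1.1 uses three tools.

The first is the classical boundary theory of conformal maps [Po, GM]. Let $m$ be normalized Lebesgue measure on $S^1$. For almost every $s\in S^1$, the *internal ray* $\{\varphi(rs):0\le r<1\}$ lands at a point $p(s)\in X$. The measure $\omega$ is the image of $m$ under $p$; it has no atoms and its support is $X$. By Lindelöf's theorem, if $\varphi$ has a limit along a curve ending at $s$, then $p(s)$ exists and equals that limit.

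The impression $I(\eta)$ is the cluster set of $\varphi$ at $\eta$, so $x\in I(\eta)$ if and only if $\eta\in A(x)$. This relation is closed in $X\times S^1$, and $s\in A(p(s))$. For a closed arc $L\subset S^1$, the set

$$H(L)=\bigcup_{\eta\in L}I(\eta)=\bigcap_{\varepsilon>0}\overline{\varphi(\{z\in\mathbf D:\operatorname{dist}(z,L)<\varepsilon\})}$$

is a continuum, as is each $I(\eta)$. By compactness, if $N$ is a neighborhood of $A(x)$ in $\overline{\mathbf D}$, then

$$\varphi^{-1}(G\cap B)\subset N\quad\text{for every sufficiently small disk $B$ centered at $x$.}\tag{2.1}$$

Call $x$ *regular* if $A(x)$ is a point. By (2.1), the regular points form a $G_\delta$ subset of $X$, and $\varphi^{-1}$ extends continuously to this set.

The second tool is ergodicity, which takes the place of irreducibility. An analytic circle diffeomorphism with irrational rotation number $\theta$ is topologically conjugate to the rotation by $\theta$ (Denjoy) and is ergodic for Lebesgue measure (Herman and Katok); see [KH, Chapter 12]. In Sections 2 and 3 we identify $S^1$ with $\mathbf R/\mathbf Z$ by the conjugacy, so that the circle map becomes $s\mapsto s+\theta$. In this coordinate $m$ may be singular. It is still nonatomic, positive on arcs, quasi-invariant and ergodic. For $x\in X\setminus E$, let $F(x)\in X$ be the limit of $F$ at $x$.

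**Lemma 2.1.**

(a) *If $x\in X\setminus E$, then $A(x)+\theta\subset A(F(x))$.*

(b) *If $p(s)$ exists and is not in $E$, then $p(s+\theta)=F(p(s))$.*

(c) *If a Borel set $\Theta$ satisfies $\Theta+\theta\subset\Theta$ up to a null set, then $m(\Theta)$ is $0$ or $1$.*

*Proof.* For (a), apply $F$ to a sequence in $G$ tending to $x$. For (b), apply Lindelöf's theorem to the image under $F$ of a tail of the ray. For (c), the translates of $\Theta\setminus(\Theta+\theta)$ by multiples of $\theta$ are pairwise disjoint up to null sets. If this set had positive measure, we could split it into two sets of positive measure. Their full orbits would be essentially disjoint invariant sets, contrary to ergodicity. So $\Theta$ is invariant up to a null set, and ergodicity applies. ∎

The third tool is plane topology. The *direction* of $w=\varphi(z)\ne w_0$ is $z/|z|$, and the *spoke* to $w$ is $\varphi([0,z])$. An internal ray together with its landing point is also called a spoke. If $A(x)$ meets an open arc, then every disk centered at $x$ contains points of $G$ with directions in that arc.

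**Lemma 2.2.** *Let $B$ be a disk and $K$ a continuum, neither containing $w_0$. Let $\alpha_1,\alpha_2\subset G$ be spokes meeting $B$, and let $\beta_1,\beta_2$ be spokes meeting $K$. Suppose that the directions of $\alpha_1,\alpha_2$ separate those of $\beta_1,\beta_2$ on the circle. Then $B\cup\alpha_1\cup\alpha_2$ meets $K\cup\beta_1\cup\beta_2$ at a point other than $w_0$.*

*Proof.* Stop each $\alpha_i$ at its first point in $B$, and join these two points by an arc in $B$. This gives a Jordan curve $\Gamma$. For small $\varepsilon$, it cuts $\varphi(\varepsilon\mathbf D)$ into two sectors. Since $w_0$ lies on the boundary of both complementary components of $\Gamma$, the sectors lie in different components. The connected set $(K\cup\beta_1\cup\beta_2)\setminus\{w_0\}$ meets both sectors, so it meets $\Gamma$. ∎

**Lemma 2.3.** *For all $x,y\in X$, the set $A(y)$ meets at most one component of $S^1\setminus A(x)$.*

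*Proof.* Suppose that $s_1,s_2\in A(y)$ lie in different components; then $y\neq x$. Choose closed arc neighborhoods $L_i$ of $s_i$ disjoint from $A(x)$. Both components of $S^1\setminus(L_1\cup L_2)$ meet $A(x)$.

By (2.1), there is a disk $B$ centered at $x$ which omits $y$ and $w_0$ and contains no point of $G$ with direction in $L_1\cup L_2$. Take spokes $\alpha_1,\alpha_2$ to points of $B\cap G$, with directions in the two components of $S^1\setminus(L_1\cup L_2)$. Next take a disk $K$ centered at $y$ and disjoint from $B\cup\alpha_1\cup\alpha_2$. Finally take spokes $\beta_i$ to points of $K\cap G$, with directions in $L_i$. These spokes miss $B$ and meet $\alpha_1\cup\alpha_2$ only at $w_0$, contradicting Lemma 2.2. ∎

**Lemma 2.4.** *Let $K\subset X$ be a continuum containing $p(s)$ and $p(t)$, where $s\ne t$. Then $K$ contains every $x\in X$ for which $A(x)$ meets both components of $S^1\setminus\{s,t\}$.*

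*Proof.* Let $\beta_1,\beta_2$ be the two rays with their landing points. If such a point $x$ is not in $K$, choose a disk $B$ centered at $x$ and disjoint from the compact set $K\cup\beta_1\cup\beta_2$. Spokes to points of $B\cap G$, with directions in the two components of $S^1\setminus\{s,t\}$, contradict Lemma 2.2. ∎

The connection between large impressions and indecomposability goes back to Rutt [Ru] and is central in Rogers' work. Landing rays are used to separate impressions in [JF]. Rotating a pair of rays until it crosses its own image is also a known device; see, for example, [Za]. We apply these ideas to the cluster set at a typical boundary point.

**Theorem 2.5.** *Either $A(p(s))=\{s\}$ for almost every $s$, or $A(p(s))=S^1$ for almost every $s$.*

*Proof.* *Step 1: the set $A(p(s))-s$ is almost everywhere constant.* For a closed arc $M$ with rational endpoints, put

$$\Theta_M=\{s: p(s)\text{ exists and }A(p(s))\cap(s+M)\ne\emptyset\}.$$

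This is a Borel set, because $p$ is Borel and the relation $\eta\in A(x)$ is closed. Since $\omega(E)=0$, Lemma 2.1(a),(b) gives $\Theta_M+\theta\subset\Theta_M$ up to a null set. Hence $m(\Theta_M)$ is $0$ or $1$.

A closed subset of the circle is determined by which of the countably many arcs $M$ it meets. So there are a closed set $J\ni0$ and a set $\Theta$ of full measure such that

$$A(p(s))=s+J\qquad(s\in\Theta).$$

In particular, $\Theta$ is dense.

*Step 2: $J$ is connected.* Otherwise $S^1\setminus J$ has two different components $(a,b)$ and $(c,e)$, with $a,c\in J$. For every small $\varepsilon>0$, the set $J+\varepsilon$ meets both of them. Choose $s,s'\in\Theta$ with $s'-s$ small and positive. Then $A(p(s'))$ meets two components of $S^1\setminus A(p(s))$, contradicting Lemma 2.3.

*Step 3: $J$ is not an arc of length $\ell\in(0,1)$.* Suppose that it is. Choose distinct $s,t\in\Theta\cap(-J)$ with $s\ne0$. Then the continuum $I(0)$ contains $p(s)$ and $p(t)$.

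Because $s\neq 0$ and $0<\ell<1$, the set of $u$ such that $u+J$ contains $s$ in its interior and omits $0$ is nonempty and open. Choose such a $u$ in $\Theta$, and put $x=p(u)$. Then $x\notin I(0)$, although $A(x)=u+J$ meets both components of $S^1\setminus\{s,t\}$. This contradicts Lemma 2.4.

Hence $J=\{0\}$ or $J=S^1$. ∎

*Proof of Theorem 1.1.* Keep the notation $\Theta$ and $J$. Since $\omega$ has full support, $p(\Theta)$ is dense in $X$.

Suppose that $J=\{0\}$. Every point of $p(\Theta)$ is regular, so (1) holds. For $s\in\Theta$, we have $p(s)\in I(\eta)$ only if $s=\eta$, so $\omega(I(\eta))=0$. If $L$ is a proper closed arc, then $H(L)$ omits $p(s)$ for every $s\in\Theta\setminus L$. Writing the circle as the union of two proper closed arcs therefore writes $X$ as the union of two proper subcontinua. Thus (2) fails.

Suppose that $J=S^1$. Every impression contains $p(\Theta)$ and so equals $X$. Thus $A(x)=S^1$ for all $x\in X$, and (1) fails. By Lemma 2.4, a subcontinuum containing the landing points of two rays is all of $X$. If $X$ is the union of two subcontinua, then one of them contains the landing points of two among any three landing rays, so it is not proper. Thus (2) holds. ∎

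*Proof of Corollary 1.3.* For a Siegel disk of period $k$, take $F=f^k$. If $f$ is rational, then $E$ is empty. Otherwise $E$ is contained in $\bigcup_{0\le j<k}f^{-j}(\infty)$, which is countable and so has harmonic measure zero.

For a Herman ring $V$ of period $k$, let $G$ be the union of $V$ and one of its two complementary components. Then $G$ is simply connected, and $\partial G$ is the boundary of the other component. Take $F=f^k|_V$. By reflection, the composition of $\varphi^{-1}$ with the linearizing parametrization of $V$ extends analytically across the corresponding boundary circle. The induced circle map is therefore analytically conjugate to an irrational rotation. As before, $E$ is countable.

A hedgehog is a nondegenerate full continuum $K$, containing an irrationally indifferent fixed point, such that $f$ is univalent near $K$ and $f(K)=K$. Pérez-Marco [PM] proved that the map induced on the prime ends of $G=\overline{\mathbf C}\setminus K$ is an analytic circle diffeomorphism with irrational rotation number. Here $E=\emptyset$. ∎

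## 3. Extension to the remaining boundary points

Condition $(*)$ enters through one more consequence of Lemma 2.2.

**Lemma 3.1.** *Let $U$ be a component of $\overline{\mathbf C}\setminus\overline G$. Suppose that $y_1,y_2\in\partial U$ are regular, with $A(y_i)=\{s_i\}$ and $s_1\ne s_2$. Then no cluster set $A(x)$ meets both components of $S^1\setminus\{s_1,s_2\}$.*

*Proof.* Suppose that $A(x)$ does. Then $x$ is not regular, so $x\ne y_1,y_2$. Choose disjoint closed arc neighborhoods $L_i$ of $s_i$, so small that $A(x)$ meets both components of $S^1\setminus(L_1\cup L_2)$. By (2.1), there are disks $B_i$ centered at $y_i$, omitting $x$ and $w_0$, such that every point of $B_i\cap G$ has its direction in $L_i$.

Let $K$ be the union of $B_1$, $B_2$ and an arc in $U$ joining them. Then $x\notin K$, and every point of $K\cap G$ has its direction in $L_1\cup L_2$. Let $\beta_i$ be a spoke to a point of $B_i\cap G$. Choose a disk $B$ centered at $x$ and disjoint from $K\cup\beta_1\cup\beta_2$. Take spokes to points of $B\cap G$, with directions in the two components of $S^1\setminus(L_1\cup L_2)$. They miss $K$ and meet $\beta_1\cup\beta_2$ only at $w_0$, contradicting Lemma 2.2. ∎

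*Proof of Theorem 1.2.* By Lemma 2.1(a),

$$A(x)+n\theta\subset A(F^n(x))\qquad(n\ge0).\tag{3.1}$$

Suppose that $A(x)$ is disconnected, and choose $n$ such that $n\theta$ is small and positive modulo $1$. As in Step 2 above, $A(x)+n\theta$ meets two components of $S^1\setminus A(x)$. By (3.1), this contradicts Lemma 2.3. So $A(x)$ is connected.

Now let $X$ be decomposable and assume $(*)$. By Theorem 1.1, almost every $p(s)$ is regular. Hence there are $s_1\ne s_2$ such that $p(s_1)$ and $p(s_2)$ are regular points of $\partial U$. If $A(x)$ is not a point, it contains an arc. By (3.1), some $A(F^n(x))$ then contains $s_1$ in its interior, contradicting Lemma 3.1. ∎

*Proof of Corollary 1.4.* We first find a point $x$ with $A(x)=S^1$. If $x$ has period $k$ and its orbit avoids $E$, then $A(x)+k\theta\subset A(x)$, so $A(x)=S^1$.

For an unbounded Siegel disk of an entire function, take $x=\infty$. Since $F$ is bounded on bounded sets, $F^{-1}(w)\to\infty$ as $w\to\infty$ in $G$. Hence $A(\infty)-\theta\subset A(\infty)$, and again $A(x)=S^1$. This fact is due to Baker and Weinreich [BW].

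If $X$ were decomposable, $(*)$ would provide two regular points as in the preceding proof, and $A(x)=S^1$ would contradict Lemma 3.1. ∎

Without $(*)$, one can still often replace "almost every" by "every" for landing points.

**Proposition 3.2.** *Suppose that $E=\emptyset$ and that no point lies in all the impressions. Then the landing point of every ray that lands is regular.*

*Proof.* By Theorem 1.2, each $A(x)$ is a point or a proper arc. Its length in $\mathbf R/\mathbf Z$ is upper semicontinuous in $x$, so it attains a maximum $\ell<1$ at some $x_0$. We may assume that $\ell>0$. By (3.1) and maximality, $A(F^n(x_0))=A(x_0)+n\theta$.

Suppose that $t\in A(p(s))$ and $t\ne s$. Choose $x=F^n(x_0)$ such that $A(x)$ contains $s$ in its interior and omits $t$. Let $L$ be a closed arc neighborhood of $t$ disjoint from $A(x)$. The continuum $H(L)$ omits $x$. It contains $p(s)$, and it contains $p(t')$ for almost every $t'\in L$. This contradicts Lemma 2.4. ∎

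## 4. Local Siegel disks that are neither tame nor indecomposable

We prove Theorem 1.5 by the approximation-by-conjugation method of Anosov and Katok [AK], which was used for related examples in [H, C]. The domain grows thin fingers that approach a circle while swinging back and forth through the angle $\delta$. Small quasiconformal corrections keep the parametrization conformal. For the standard facts on quasiconformal maps, see [LV]. We now use ordinary angles, and we write $R_\alpha(z)=e^{2\pi i\alpha}z$.

**The swing.** Let $\Delta=\{|w|<3\}$. Choose a smooth diffeomorphism $\rho\colon[0,\infty)\to[0,3)$ with $\rho(r)=r$ for $r\le2$. Choose a smooth Lipschitz function $b\colon[0,\infty)\to[0,\delta]$ that vanishes on $[0,2]$ and takes both values $0$ and $\delta$ at arbitrarily large $r$. Then

$$S(re^{it})=\rho(r)e^{i(t+b(r))}$$

is a diffeomorphism of $\mathbf C$ onto $\Delta$. It commutes with all rotations, is the identity on $\mathbf D$, and is quasiconformal on bounded sets.

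**The fingers.** Fix an integer $q\ge2$ and a number $N>1$. For small $\varepsilon>0$, choose a smooth even function $\sigma\colon\mathbf R\to[1,N+1]$ of period $2\pi/q$, with $\sigma(0)=N+1$ and $\sigma(t)=1$ when $\operatorname{dist}(t,\frac{2\pi}{q}\mathbf Z)\ge\varepsilon$. Put

$$D_\varepsilon=\{re^{it}:0\le r<\sigma(t)\},$$

and let $k\colon\mathbf D\to D_\varepsilon$ be the Riemann map with $k(0)=0$ and $k'(0)>0$.

The map $k$ extends to a diffeomorphism of the closures, and it commutes with $R_{1/q}$ and with complex conjugation. On the circle it has the form $e^{it}\mapsto\sigma(h(t))e^{ih(t)}$, where $h$ is a diffeomorphism. Outside the disk, interpolate linearly between $h$ and the identity in the angle, and then adjust the radius piecewise linearly along each half-line from $0$. This extends $k$ to a quasiconformal homeomorphism of $\mathbf C$ that has the same symmetries and is the identity near $\infty$.

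By symmetry, $k$ preserves each sector $j\pi/q\le\arg z\le(j+1)\pi/q$. Thus it changes arguments by at most $\pi/q$. As $\varepsilon\to0$, the area of $D_\varepsilon\setminus\mathbf D$ tends to zero. Moreover, $k\to\mathrm{id}$ locally uniformly in $\mathbf D$, by Carathéodory's kernel theorem.

**The induction.** At stage $n$ we have

- a rational number $\theta_n=p_n/q_n$;
- a quasiconformal homeomorphism $K_n$ of $\mathbf C$ that fixes $0$ and is the identity on $\{|z|\ge m_n\}$, where $m_n\ge n$;
- a quasiconformal homeomorphism $W_n$ of the sphere, fixing $\infty$, such that $\varphi_n=W_nSK_n$ is conformal on $\mathbf D$.

Start with $K_1=W_1=\mathrm{id}$, $m_1=1$ and $\theta_1=1/2$. Define

$$T_n=SK_nR_{\theta_n}K_n^{-1}S^{-1}\ \text{ on }\Delta,\qquad T_n=R_{\theta_n}\ \text{ off }\Delta.$$

The two formulas agree near $\partial\Delta$, so $T_n$ is a homeomorphism of the sphere.

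Choose $N_n>m_n$ with $b([m_n,N_n])=[0,\delta]$. Take $k$ as above, with $q=q_n$ and $N=N_n$. Put $K_{n+1}=K_nk$, and choose $m_{n+1}$ accordingly. The compact set

$$Y_n=\{re^{2\pi ij/q_n}:m_n\le r\le N_n,\ j\in\mathbf Z\}$$

lies in $D_\varepsilon$ and is fixed pointwise by $K_n$. Hence $Q_n=K_{n+1}^{-1}(Y_n)$ is a compact subset of $\mathbf D$.

The map $u=W_nSK_n$ does not depend on $\varepsilon$. It is quasiconformal on $\{|z|<N_n+2\}$ and conformal on $\mathbf D$. Let $v$ be the quasiconformal homeomorphism fixing $0,1,\infty$ whose Beltrami coefficient equals that of $u^{-1}$ on $u(D_\varepsilon)$ and vanishes elsewhere. Then $vu$ is conformal on $D_\varepsilon$. So, with $W_{n+1}=vW_n$, the map $\varphi_{n+1}=vuk$ is conformal on $\mathbf D$.

The dilatation of $v$ is bounded independently of $\varepsilon$. Its Beltrami coefficient vanishes outside $u(D_\varepsilon\setminus\mathbf D)$, whose area tends to zero. Therefore $v\to\mathrm{id}$ uniformly on the sphere as $\varepsilon\to0$. Fix $\varepsilon$ so small that

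(i) $W_{n+1}^{\pm1}$ is within $2^{-n}$ of $W_n^{\pm1}$, uniformly on the sphere;

(ii) $|K_{n+1}-K_n|<2^{-n}$ on $\{|z|\le1-1/n\}\cup Q_1\cup\dots\cup Q_{n-1}$.

Since $k$ commutes with $R_{\theta_n}$, replacing $K_n$ by $K_{n+1}$ in the definition of $T_n$ does not change $T_n$. We can therefore choose $\theta_{n+1}=p_{n+1}/q_{n+1}$ so that

(iii) $q_{n+1}\ge2q_n$ and $0<\theta_{n+1}-\theta_n<2^{-n}/q_n$;

(iv) $T_{n+1}^{\pm1}$ is within $2^{-n}$ of $T_n^{\pm1}$, uniformly on the sphere.

**The limit.** By (i) and (iv), $W_n$ and $T_n$ converge uniformly to homeomorphisms $W$ and $T$ of the sphere. By (iii), $\theta_n$ converges to a number $\theta$ with $0<q_n\theta-p_n<2^{1-n}$, so $\theta$ is irrational. By (ii), $K_n$ converges locally uniformly on $\mathbf D$ to a continuous map $K\colon\mathbf D\to\mathbf C$. Applying (ii) on $Q_n$ at all later stages shows that

$$\text{every point of $Y_n$ is within $2^{-n}$ of }K(\mathbf D).\tag{4.1}$$

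Thus $\varphi=WSK=\lim\varphi_n$ is holomorphic and nonconstant, and so it is univalent by Hurwitz's theorem. The domain $G=\varphi(\mathbf D)$ lies in the bounded set $W(\Delta)$. Put $F=WTW^{-1}$. Passing to the limit in $T_nSK_n=SK_nR_{\theta_n}$ gives $F\varphi=\varphi R_\theta$. Hence $(G,F)$ is a bounded local Siegel disk.

**The cluster sets.** The functions $a_n=\arg K_n^{-1}\colon\mathbf C\setminus\{0\}\to\mathbf R/2\pi\mathbf Z$ satisfy $|a_{n+1}-a_n|\le\pi/q_n$. They therefore converge uniformly to a continuous function $a$. Since $a_n=\arg$ near $\infty$, we have $a(z)-\arg z\to0$ as $z\to\infty$. Also $a(K(\zeta))=\arg\zeta$ for $0<|\zeta|<1$. That is,

$$\arg\varphi^{-1}(w)=a(S^{-1}W^{-1}(w))\qquad(w\in G\setminus\{\varphi(0)\}).$$

The right side is continuous on $W(\Delta)\setminus\{\varphi(0)\}$, so every point of $\partial G\cap W(\Delta)$ is regular.

Let $\Lambda=W(\partial\Delta)$, and consider $x=W(3e^{it})\in\Lambda$. A point $w=WS(z)$ tends to $x$ exactly when $|z|\to\infty$ and $\arg z+b(|z|)\to t$. For such points $w\in G$,

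$$\arg\varphi^{-1}(w)=t-b(|z|)+o(1).$$

So all cluster values of $\varphi^{-1}$ at $x$ lie in $\{e^{i(t-\beta)}:0\le\beta\le\delta\}$.

Conversely, fix $\beta\in[0,\delta]$. Choose $y_n\in Y_n$ with $b(|y_n|)=\beta$ and with $\arg y_n$ within $\pi/q_n$ of $t-\beta$. By (4.1), there is $z_n\in K(\mathbf D)$ within $2^{-n}$ of $y_n$. Since $b$ is Lipschitz, the points $WS(z_n)\in G$ tend to $x$, and their directions tend to $e^{i(t-\beta)}$. Hence $\Lambda\subset\partial G$ and

$$A(W(3e^{it}))=\{e^{i(t-\beta)}:0\le\beta\le\delta\}.$$

In particular, $\partial G$ is not tame. By Carathéodory's theorem it is not a Jordan curve, so $\partial G\ne\Lambda$. It therefore has a regular point, which is impossible in case (2) of Theorem 1.1. Thus $\partial G$ is decomposable, and Theorem 1.5 is proved. ∎
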